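\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{repthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\BK}{\operatorname{BK}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Peelable Tableaux and Bender--Knuth Involutions]{Peelable Tableaux, Bender--Knuth Involutions, and Littlewood--Richardson Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

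\begin{document}
\ytableausetup{centertableaux}

\begin{abstract}
We give a short proof of the Nguyen--Nguyen--Woodruff rule, which expands a product of two skew Schur functions in terms of peelable tableaux for a shuffle diagram. The Jacobi--Trudi identity turns each coefficient into a signed count of tableaux, and a product of three Bender--Knuth involutions cancels the tableaux that are not peelable. The proof follows Stembridge's proof of the classical rule. It uses no crystals, no hives, and no earlier Littlewood--Richardson rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Littlewood--Richardson coefficients describe the multiplication of Schur functions, the tensor products of polynomial representations of $GL_n$, and the intersections of Schubert varieties in Grassmannians. We consider them for two skew shapes, where they are defined by
\[ s_{\lambda/\mu}\,s_{\nu/\rho} = \sum_\kappa c^{\kappa}_{\lambda/\mu,\nu/\rho}\, s_\kappa. \]

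Besides the original rule \cite{LR}, these numbers have many combinatorial models, among them the pictures of Zelevinsky \cite{Zel}, the tableaux of Remmel--Whitney \cite{RW}, and the hives of Knutson--Tao \cite{KT}. Nguyen--Nguyen--Woodruff \cite{NNW} found a variant of the Remmel--Whitney rule in which the rows of the two shapes alternate. They stated it in the language of peelable tableaux \cite{ReS} and applied it to Temperley--Lieb immanants and to Schur log-concavity.

In this paper, we prove their rule directly, for arbitrary skew shapes. The whole proof is in Section \ref{sec:LR}, and it rests on three textbook facts about Schur functions.

\subsection{Shuffle diagrams and peelable tableaux}

Throughout, $\mu\subseteq\lambda$ and $\rho\subseteq\nu$ are partitions with at most $n$ parts. We draw semistandard Young tableaux (SSYTs) in English notation. The \textit{content} $\wt(T)$ of $T$ lists the multiplicities of its entries.

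\begin{definition}[$D$-peelable tableaux]\label{def:peelable}
The \textit{shuffle diagram} $D=(\lambda/\mu)\circledast(\nu/\rho)$ has a square $(2r-1,2j-1)$ for each $(r,j)\in\lambda/\mu$ and a square $(2r,2j)$ for each $(r,j)\in\nu/\rho$. Write $a_i$ for the number of columns of $D$ that meet both row $i$ and row $i+2$. A SSYT $T$ is \textit{$D$-peelable} if the following hold for every $i$:
\begin{enumerate}
\item the number of $i$'s in $T$ is the number of squares in row $i$ of $D$;
\item $T$ has $a_i$ disjoint pairs, each consisting of an $i$ and an $i+2$, with the $i$ strictly North and weakly East of the $i+2$.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.1]{NNW}, with the content condition and the meaning of ``Northeast'' written out as they are used in Sections 2 and 3 of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{NNW}}]\label{thm:main}
For $D=(\lambda/\mu)\circledast(\nu/\rho)$ and every partition $\kappa$, there are exactly $c^{\kappa}_{\lambda/\mu,\nu/\rho}$ $D$-peelable tableaux of shape $\kappa$.
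\end{theorem}

\begin{example}\label{ex:intro}
Take $\lambda=\nu=(2,1)$ and $\mu=\rho=\varnothing$. With the squares of $\nu$ shaded,
\[ D=\;\begin{ytableau}
{} & \none & {} \\
\none & *(lightgray) & \none & *(lightgray) \\
{} \\
\none & *(lightgray)
\end{ytableau}, \]
so $a_1=a_2=1$. There are four SSYTs of shape $\kappa=(3,2,1)$ and content $(2,2,1,1)$:
\[ T_1=\begin{ytableau} 1&1&2\\ 2&3\\ 4\end{ytableau}\quad
   T_2=\begin{ytableau} 1&1&2\\ 2&4\\ 3\end{ytableau}\quad
   T_3=\begin{ytableau} 1&1&3\\ 2&2\\ 4\end{ytableau}\quad
   T_4=\begin{ytableau} 1&1&4\\ 2&2\\ 3\end{ytableau}. \]
Only $T_1$ and $T_2$ are $D$-peelable, so $s_{321}$ has coefficient $2$ in $s_{21}^2$.
\end{example}

\subsection{Earlier proofs and Bender--Knuth involutions}

The proof in \cite{NNW} has two parts. The first is the theorem of Nguyen--Pylyavskyy \cite{NP} that shuffle tableaux form type A crystals, which is proved by verifying Stembridge's local axioms \cite{Ste03}. The second is a bijection from the highest weight elements to peelable tableaux, which passes through standard tableaux and is checked case by case.

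Another route is due to Le--Nguyen \cite{LN}, who extend Speyer's skeps \cite{Spe} to skew shapes. They start from the hive rule, pass to skew skeps by the octahedron recurrence, and reach peelable tableaux through Gelfand--Tsetlin patterns. They also observe that Bender--Knuth involutions relate the rule to that of Remmel--Whitney through intermediate rules. These routes transport a Littlewood--Richardson rule that is already known.

We instead adapt the short proofs of the classical rule by sign-reversing involutions, due to Gasharov \cite{Gas}, Remmel--Shimozono \cite{RS}, and Stembridge \cite{Ste02}. The closest is Stembridge's. He finds the rightmost column at which a ballot condition on $i$ and $i+1$ fails, and applies the Bender--Knuth involution $\BK_i$ to everything West of it. Our involution is modeled on his. What we add is that peelability is such a ballot condition on $i$ and $i+2$ (Lemma \ref{lem:good}), and that the same cut still works with $\BK_i\circ\BK_{i+1}\circ\BK_i$, in spite of the letter $i+1$ in between (Lemma \ref{lem:glue}).

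\subsection{Yamanouchi shuffle tableaux}

The application to Temperley--Lieb immanants in \cite{NNW} needs their bijection between peelable tableaux and Yamanouchi shuffle tableaux, in addition to the count. Theorem \ref{thm:main} no longer depends on this bijection, but we give a short proof of it as well in Section \ref{sec:yam}. We do not reprove the rule of \cite{NP} for individual immanants.

\section{Littlewood--Richardson coefficients}\label{sec:LR}

\subsection{A signed count of tableaux}

We use the following facts; see \cite[Theorem 7.16.1, Corollary 7.12.4, and the proof of Theorem 7.10.2]{Sta}. As usual, $h_0=1$ and $h_m=0$ for $m<0$.

\begin{enumerate}
\item[(F1)] (Jacobi--Trudi) $s_{\lambda/\mu}=\det\big(h_{(\lambda_r-r)-(\mu_j-j)}\big)_{r,j=1}^n$.
\item[(F2)] (Young's rule) For $\eta\in\mathbb Z^m$, the coefficient of $s_\kappa$ in $h_{\eta_1}\cdots h_{\eta_m}$ is the number of SSYTs of shape $\kappa$ and content $\eta$.
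\item[(F3)] (Bender--Knuth \cite{BK}) There is an involution $\BK_i$ on the SSYTs of any given shape that only turns some $i$'s into $(i+1)$'s and vice versa, and that exchanges the multiplicities of $i$ and $i+1$.
\end{enumerate}

By (F3), the map $\sigma_i=\BK_i\circ\BK_{i+1}\circ\BK_i$ is an involution. It changes only entries in $\{i,i+1,i+2\}$, keeps them in this set, and exchanges coordinates $i$ and $i+2$ of the content.

Call $\gamma\in\mathbb Z^{2n}$ \textit{strict} if $\gamma_i>\gamma_{i+2}$ for all $1\leq i\leq 2n-2$. The vectors
\begin{align*}
\alpha&=(\mu_1-1,\ \rho_1-1,\ \mu_2-2,\ \rho_2-2,\ \ldots,\ \mu_n-n,\ \rho_n-n),\\
\beta&=(\lambda_1-1,\ \nu_1-1,\ \lambda_2-2,\ \nu_2-2,\ \ldots,\ \lambda_n-n,\ \nu_n-n)
\end{align*}
are strict, and row $i$ of $D$ has $\beta_i-\alpha_i$ squares. Rows $r$ and $r+1$ of $\lambda/\mu$ share $\max(0,\lambda_{r+1}-\mu_r)$ columns, and similarly for $\nu/\rho$. Hence
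\begin{equation}\label{eq:a}
a_i=\max(0,\ \beta_{i+2}-\alpha_i+1)\qquad(1\leq i\leq 2n-2),
\end{equation}
and $a_i=0$ for larger $i$.

Let $W$ be the group of permutations of $\{1,\ldots,2n\}$ that preserve parity. Multiplying two determinants (F1) gives
\[ s_{\lambda/\mu}\,s_{\nu/\rho}=\sum_{w\in W}\sgn(w)\prod_{i=1}^{2n}h_{\beta_{w(i)}-\alpha_i}. \]
Let $X$ be the set of SSYTs $T$ of shape $\kappa$, with entries at most $2n$, such that
\[ \alpha+\wt(T)=(\beta_{w(1)},\ldots,\beta_{w(2n)})\quad\text{for some } w\in W. \]
This $w$ is unique because $\beta$ is strict, and we put $\sgn(T)=\sgn(w)$. By (F2),
\begin{equation}\label{eq:signed}
c^{\kappa}_{\lambda/\mu,\nu/\rho}=\sum_{T\in X}\sgn(T).
\end{equation}

\subsection{The involution}

For $c\geq1$, let $T_{<c}$ consist of the first $c-1$ columns of $T$, and let $T_{\geq c}$ consist of the others. Put
\[ \gamma^c(T)=\alpha+\wt(T_{\geq c}). \]
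We say $T\in X$ is \textit{good} if $\gamma^c(T)$ is strict for every $c\geq 1$, and \textit{bad} otherwise.

\begin{definition}[Involution $\iota$]\label{def:iota}
Let $T\in X$ be bad. Take the largest $c$ for which $\gamma^c(T)$ is not strict, and then the smallest $i$ with $\gamma^c_i(T)\leq\gamma^c_{i+2}(T)$. Define $\iota(T)$ by applying $\sigma_i$ to $T_{<c}$ and keeping $T_{\geq c}$.
\end{definition}

A largest $c$ exists because $\gamma^c(T)=\alpha$ for $c>\kappa_1$. The vector $\gamma^{c+1}(T)$ is strict, and $\gamma^c(T)-\gamma^{c+1}(T)$ is the content of column $c$, whose coordinates are $0$ or $1$. Therefore
\begin{equation}\label{eq:wall}
\gamma^c_i(T)=\gamma^c_{i+2}(T),\quad\text{and column $c$ of $T$ contains $i+2$ but not $i$.}
\end{equation}

\begin{example}
In Example \ref{ex:intro}, we have $\alpha=(-1,-1,-2,-2)$ and $\beta=(1,1,-1,-1)$. The set $X$ consists of $T_1,\ldots,T_4$ and two tableaux of sign $-1$. The tableaux $T_3$ and $T_4$ are bad, with $(c,i)=(3,1)$ and $(3,2)$ respectively, and $\iota$ pairs them with the two negative tableaux. Column $c$ is shaded below.
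\[ \begin{ytableau} 1&1&*(yellow)3\\ 2&2\\ 4\end{ytableau}\;\longleftrightarrow\;
   \begin{ytableau} 2&2&*(yellow)3\\ 3&3\\ 4\end{ytableau}\qquad\qquad
   \begin{ytableau} 1&1&*(yellow)4\\ 2&2\\ 3\end{ytableau}\;\longleftrightarrow\;
   \begin{ytableau} 1&1&*(yellow)4\\ 3&4\\ 4\end{ytableau} \]
\end{example}

\begin{repthm}{\ref{thm:main}}
For $D=(\lambda/\mu)\circledast(\nu/\rho)$ and every partition $\kappa$, there are exactly $c^{\kappa}_{\lambda/\mu,\nu/\rho}$ $D$-peelable tableaux of shape $\kappa$.
\end{repthm}

\begin{proof}
By \eqref{eq:signed}, the theorem follows from three statements, proved below:
\begin{enumerate}
\item the good tableaux are the $D$-peelable ones, and they have sign $+1$ (Lemma \ref{lem:good});
\item $\iota(T)$ is a SSYT for every bad $T$ (Lemma \ref{lem:glue});
\item $\iota$ is a sign-reversing involution on the bad tableaux (Lemma \ref{lem:sign}). \qedhere
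\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:good}
The good tableaux in $X$ are exactly the $D$-peelable tableaux of shape $\kappa$, and they have sign $+1$.
\end{lemma}

\begin{proof}
If $T$ is good, then $\gamma^1(T)=\alpha+\wt(T)$ is strict, which forces $w$ to be the identity. So good tableaux have sign $+1$ and content $\beta-\alpha$. Peelable tableaux have this content too. Let $T$ be any SSYT of shape $\kappa$ with this content, fix $i\leq 2n-2$, and put
\[ N(c)=\#\{i\text{'s in }T_{\geq c}\}+\#\{(i+2)\text{'s in }T_{<c}\}
      =(\gamma^c_i-\alpha_i)+(\beta_{i+2}-\gamma^c_{i+2}). \]
Since $N(c)\geq0$, formula \eqref{eq:a} shows that $N(c)\geq a_i$ if and only if $\gamma^c_i>\gamma^c_{i+2}$. It remains to show that the $a_i$ pairs of Definition \ref{def:peelable} exist if and only if $N(c)\geq a_i$ for all $c$.

If the pairs exist, then each has its $i$ in $T_{\geq c}$ or its $i+2$ in $T_{<c}$, so $N(c)\geq a_i$. Conversely, suppose $N(c)\geq a_i$ for all $c$. Taking $c$ large shows that $i+2$ occurs at least $a_i$ times. For $1\leq k\leq a_i$, let $c$ be the column of the $k$th $i+2$ from the left. Then $T_{<c}$ has $k-1$ entries $i+2$, so $T_{\geq c}$ has at least $a_i+1-k$ entries $i$. Pair this $i+2$ with the $(a_i+1-k)$th $i$ from the right. That $i$ is weakly East of it, and hence also strictly North of it because $T$ is semistandard.
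\end{proof}

\begin{lemma}\label{lem:glue}
For every bad $T\in X$, the filling $T'=\iota(T)$ is a SSYT.
\end{lemma}

\begin{proof}
Both $T'_{<c}$ and $T'_{\geq c}=T_{\geq c}$ are semistandard, so the only possible failure is $T'(r,c-1)>T(r,c)$ in some row $r$. In that case $\sigma_i$ has changed the entry at $(r,c-1)$, and so
\[ i\leq T(r,c-1)\leq T(r,c)<T'(r,c-1)\leq i+2. \]
By \eqref{eq:wall}, column $c$ has no $i$, so $T(r,c)=i+1$ and $T'(r,c-1)=i+2$. Column $c$ does have an $i+2$, which must then be at $(r+1,c)$. Hence $T(r+1,c-1)\leq i+2$, and this bound persists after applying $\sigma_i$. Thus $T'(r+1,c-1)\leq T'(r,c-1)$, contradicting that $T'_{<c}$ is semistandard.
\end{proof}

\begin{lemma}\label{lem:sign}
The map $\iota$ is a sign-reversing involution on the bad tableaux in $X$.
\end{lemma}

\begin{proof}
Let $T'=\iota(T)$, and write $\alpha+\wt(T)=\gamma^c(T)+\wt(T_{<c})$. Exchanging coordinates $i$ and $i+2$ fixes the first summand, by \eqref{eq:wall}, and turns the second into $\wt(T'_{<c})$. So it turns $\alpha+\wt(T)$ into $\alpha+\wt(T')$. As this transposition lies in $W$, we get $T'\in X$ and $\sgn(T')=-\sgn(T)$. Since $T'_{\geq c}=T_{\geq c}$, the tableau $T'$ is bad with the same $c$ and $i$. Since $\sigma_i$ is an involution, $\iota(T')=T$.
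\end{proof}

\begin{remark}
Lemma \ref{lem:glue} uses that only one letter lies between $i$ and $i+2$. This cannot be avoided, because the analogous rule for three interlaced shapes is false. For the shapes $(1,1)$, $(1)$, $(1)$, it would count standard tableaux of size four with $1$ weakly East of $4$. None has shape $(2,2)$, yet $s_{22}$ occurs in $s_{11}s_1s_1$.
\end{remark}

\section{Yamanouchi shuffle tableaux}\label{sec:yam}

This section is not used in the proof of Theorem \ref{thm:main}. We first recall the definitions from \cite{NP,NNW}.

\begin{definition}
A \textit{shuffle tableau} is a filling $S$ of $D$ by positive integers with weakly increasing rows and strictly increasing columns. An \textit{$(r,r+1)$-overlap} is an $r$ and an $r+1$ in the same column. Delete these overlaps, and read the remaining entries $r$ and $r+1$ from the top row down, each row from right to left. We call $S$ \textit{Yamanouchi} if, for every $r$, no initial segment of this word has more $(r+1)$'s than $r$'s. This says that none of the crystal operators $E_r$ of \cite{NP} applies to $S$.
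\end{definition}

Let $(m_{r,i})$, for $r\geq1$ and $1\leq i\leq 2n$, be a nonnegative integer matrix with row sums $\kappa_r$ and column sums $\beta_i-\alpha_i$. It determines two fillings with weakly increasing rows. The filling $T$ of $\kappa$ has $m_{r,i}$ entries $i$ in row $r$, and the filling $S$ of $D$ has $m_{r,i}$ entries $r$ in row $i$. The correspondence $T\mapsto S$ is the map $\psi$ of \cite{NNW}.

\begin{proposition}[{\cite[Sections 2.2 and 2.3]{NNW}}]\label{prop:psi}
The filling $T$ is a $D$-peelable tableau if and only if $S$ is a Yamanouchi shuffle tableau.
\end{proposition}

We show that the two conditions are the same system of linear inequalities. Describing peelable tableaux by inequalities is in the spirit of the skew skeps of \cite{LN}.

\begin{proof}
Put
\[ t_{r,i}=m_{r,1}+\cdots+m_{r,i},\qquad u_{r,i}=\alpha_i+\lceil i/2\rceil+m_{1,i}+\cdots+m_{r,i}. \]
The $i$'s in row $r$ of $T$ fill the columns in $(t_{r,i-1},t_{r,i}]$. The $r$'s in row $i$ of $S$ fill the columns in $(u_{r-1,i},u_{r,i}]$ of the skew shape from which that row comes. Define
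\begin{align*}
p_{r,i}&=t_{r,i}-t_{r+1,i+1} &&(r\geq1,\ 0\leq i\leq 2n-1),\\
q_{r,i}&=u_{r,i}-u_{r+1,i+2} &&(r\geq0,\ 1\leq i\leq 2n-2).
\end{align*}
Then $T$ is column strict exactly when all $p_{r,i}\geq0$, and $S$ is column strict exactly when all $q_{r,i}\geq0$. We claim that each condition in the proposition is equivalent to
\begin{equation}\label{eq:system}
p_{r,i}\geq0,\qquad q_{r,i}\geq0,\qquad p_{r,i}+q_{r,i}\geq m_{r,i},
\end{equation}
where each inequality is imposed whenever its terms are defined.

\underline{Shuffle tableaux}: Assume all $q_{r,i}\geq0$. The number of $(r,r+1)$-overlaps between rows $i$ and $i+2$ of $S$ is
\[ o_{r,i}=\max(0,\ u_{r+1,i+2}-u_{r-1,i})=\max(0,\ m_{r,i}-q_{r,i}), \]
and we set $o_{r,0}=o_{r,2n-1}=0$. It suffices to test the initial segments that stop just after the $(r+1)$'s of row $i+1$, for $0\leq i\leq 2n-1$. In such a segment, the $r$'s outnumber the $(r+1)$'s by
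\[ \Big(t_{r,i}-\sum_{j\leq i}o_{r,j}\Big)-\Big(t_{r+1,i+1}-\sum_{j\leq i-1}o_{r,j}\Big)=p_{r,i}-o_{r,i}. \]
So $S$ is Yamanouchi exactly when \eqref{eq:system} holds.

\underline{Peelable tableaux}: Assume all $p_{r,i}\geq0$. By Lemma \ref{lem:good}, $T$ is peelable exactly when, for each $i\leq 2n-2$,
\[ d(c)=u_{0,i}-u_{0,i+2}+\#\{i\text{'s in }T_{\geq c}\}-\#\{(i+2)\text{'s in }T_{\geq c}\} \]
is nonnegative for all $c$. It suffices to test the columns $c_r=t_{r+1,i+1}+1$ for $r\geq0$. Indeed, if $d(c)<0$, then $T_{\geq c}$ contains an $i+2$. Move $c$ East to the first column containing an $i+2$, and then West to the leftmost $i+2$ in the same row. Neither move increases $d$, and we arrive at some $c_r$.

The entries in row $r+1$ of $T$ are at most $i+1$ before column $c_r$ and at least $i+2$ from there on. By column strictness, the $(i+2)$'s in $T_{\geq c_r}$ are exactly those of rows $1,\ldots,r+1$. Likewise $T_{\geq c_r}$ contains every $i$ above row $r$ and none below it. For $r\geq1$, it contains $\min(m_{r,i},p_{r,i})$ of the $i$'s in row $r$. Hence $d(c_0)=q_{0,i}$, and
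\[ d(c_r)=\min(q_{r,i},\ p_{r,i}+q_{r,i}-m_{r,i})\qquad(r\geq1). \]
So $T$ is peelable exactly when \eqref{eq:system} holds.
\end{proof}

Together, Theorem \ref{thm:main} and Proposition \ref{prop:psi} show that $c^{\kappa}_{\lambda/\mu,\nu/\rho}$ counts the Yamanouchi shuffle tableaux on $D$ of content $\kappa$. This count, which is the starting point of the proof in \cite{NNW}, is thus also obtained without crystals.

\begin{thebibliography}{NNW26}

\bibitem[BK72]{BK} E. A. Bender and D. E. Knuth, \textit{Enumeration of plane partitions}, J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

\bibitem[Gas98]{Gas} V. Gasharov, \textit{A short proof of the Littlewood--Richardson rule}, European J. Combin. \textbf{19} (1998), 451--453.

\bibitem[KT99]{KT} A. Knutson and T. Tao, \textit{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

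\bibitem[LN26]{LN} T. Le and S. Nguyen, \textit{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem[LR34]{LR} D. E. Littlewood and A. R. Richardson, \textit{Group characters and algebra}, Philos. Trans. Roy. Soc. London Ser. A \textbf{233} (1934), 99--141.

\bibitem[NNW26]{NNW} C. Nguyen, S. Nguyen, and D. Woodruff, \textit{Shuffle tableaux, Littlewood--Richardson coefficients, and Schur log-concavity}, Algebr. Comb. \textbf{9} (2026), no. 4, 1119--1137. Numbering follows arXiv:2506.00349.

\bibitem[NP24]{NP} S. Nguyen and P. Pylyavskyy, \textit{Temperley--Lieb crystals}, arXiv:2402.18716.

\bibitem[RS98a]{ReS} V. Reiner and M. Shimozono, \textit{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A \textbf{82} (1998), 1--73.

\bibitem[RS98b]{RS} J. B. Remmel and M. Shimozono, \textit{A simple proof of the Littlewood--Richardson rule and applications}, Discrete Math. \textbf{193} (1998), 257--266.

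\bibitem[RW84]{RW} J. B. Remmel and R. Whitney, \textit{Multiplying Schur functions}, J. Algorithms \textbf{5} (1984), 471--487.

\bibitem[Spe26]{Spe} D. E Speyer, \textit{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\bibitem[Sta99]{Sta} R. P. Stanley, \textit{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem[Ste02]{Ste02} J. R. Stembridge, \textit{A concise proof of the Littlewood--Richardson rule}, Electron. J. Combin. \textbf{9} (2002), Note 5.

\bibitem[Ste03]{Ste03} J. R. Stembridge, \textit{A local characterization of simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem[Zel81]{Zel} A. V. Zelevinsky, \textit{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69} (1981), 82--94.

\end{thebibliography}

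\end{document}
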